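\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{method}{Description of the method}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Localisation for Delone--Bernoulli operators]{A short proof of localisation for Delone--Bernoulli operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"uller and Rojas-Molina proved that a Delone operator exhibits almost-sure dynamical localisation at the bottom of the spectrum once the points of a second Delone set are added independently at random. Their proof rests on the multiscale analysis of Bourgain--Kenig and Germinet--Klein. We give a short, self-contained proof which does not invoke that analysis. The main step is a Wegner estimate with stretched-exponential probability, obtained by revealing the Bernoulli variables layer by layer around the resonant region. It makes both the induction over scales and the elimination of the energy elementary. The proof is the same in all dimensions and removes the restriction on the Bernoulli parameter in dimension one.
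\end{abstract}

\maketitle

\section{Introduction}

The atoms of a quasicrystal \cite{Sh} fill space evenly but not periodically. Such arrangements are modelled by Delone sets, and one would like to know when they prevent the transport of electrons. To fix the setting, let $d\ge1$, let $|x|$ be the maximum norm of $x\in\RR^d$, and let $\La_L(x)$ be the open cube with side length $L$ and centre $x$.

\begin{defn}
A set $D\subset\RR^d$ is an $(r,R)$-\emph{Delone set} if each cube $\La_r(x)$ contains at most one of its points and each cube $\La_R(x)$ at least one. Given a bounded, real-valued, compactly supported function $u$, the associated \emph{Delone operator} in $\mathrm L^2(\RR^d)$ is
\[
H_D:=-\Delta+V_D,\qquad V_D:=\sum_{\gamma\in D}u(\cdot-\gamma).
\]
\end{defn}

Singular continuous spectrum is topologically generic in certain spaces of Delone operators \cite{LS}, whereas random displacements of a lattice lead to localisation \cite{KLNS}. M\"uller and Rojas-Molina \cite{MRM} showed that localisation can be produced from any Delone set, by adding the points of a second one independently at random. The only proof of this theorem that we know is theirs. It has two parts.

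\begin{enumerate}
\item[(i)] An initial length-scale estimate is derived from the unique continuation principles of \cite{RMV} and \cite{KV}; see also \cite{ST}. For $d=1$ this requires the probability $\beta$ of omitting a point to be small.
\item[(ii)] Everything else is adapted from the ninety-page treatment by Germinet and Klein \cite{GK2} of the method of Bourgain and Kenig \cite{BK}. There, Sperner's lemma excludes resonances at scale $L$ only up to probability $L^{-pd}$ with $p<3/8$, which is too weak for the classical scheme of \cite{vDK}. Free sites are carried through all scales, the resonant eigenvalues have to be counted, and the energy is eliminated by two spectral reductions. The lattice results \cite{DS,LZ,LLZ} are built on the same framework.
\end{enumerate}

In this paper we replace both parts. The new ingredient is Lemma~\ref{l:wegner}, which excludes resonances up to probability $e^{-cL^{1/200}}$. With this bound we can afford a union bound over all eigenvalues of a cube, choose the free sites afresh at each scale, and conclude by comparing two distant cubes. Sperner's lemma, Green's function expansions and generalised eigenfunctions are not needed. We quote only textbook facts, and we include a proof of the unique continuation estimate that we use.

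Several of the ideas are borrowed. Proving the Wegner estimate inside the induction, by means of free sites and unique continuation, is due to \cite{B,BK}. Successive annuli around a resonance were exploited on the lattice by Imbrie \cite{I}, for potentials taking many values, and by Liu, Shi and Zhang \cite{LSZ}, for a hierarchical Bernoulli model. These are the closest precedents for Lemma~\ref{l:wegner}. Both follow Schur complements and select influential sites, whereas we compare whole layers by a differential inequality and use sprinkling, a device from percolation theory \cite{ACCFR}. The two-cube argument goes back to \cite{vDK}, the use of a growing number of bad cubes to \cite{GK1}, and the net of energies in Lemma~\ref{l:glue} is a form of the first spectral reduction of \cite{BK}.

Section~\ref{s:model} introduces the random model. Section~\ref{s:dl} states the main result, Theorem~\ref{t:main}, and reduces it to two lemmas on resonances, which are proved in Section~\ref{s:res}. Appendix~\ref{a:ucp} deals with unique continuation.

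\section{Delone operators with Bernoulli couplings}\label{s:model}

We write $\chi_X$ for the indicator function of $X\subset\RR^d$ and set $\chi_x:=\chi_{\La_1(x)}$, $\norm\psi_X:=\norm{\chi_X\psi}$ and $U_R(X):=\{x:\dist(x,X)<R\}$. The trace norm and the Hilbert--Schmidt norm are $\norm\cdot_1$ and $\norm\cdot_2$.

\begin{defn}\label{d:model}
Let $D$, $D'$ and $D\cup D'$ be Delone sets, where $D'$ has parameters $(r',R')$. Suppose that
\[
u_-\chi_{\La_{\delta_-}(0)}\le u\le\chi_{\La_{\delta_+}(0)}\qquad\text{with } u_->0,\quad 0<\delta_-<\delta_+<r'/4 .
\]
Put $u_\gamma:=u(\cdot-\gamma)$ and $H_t:=H_D+\sum_{\gamma\in D'}t_\gamma u_\gamma$ for $t\in[0,1]^{D'}$. The \emph{Delone--Bernoulli operator} is $\omega\mapsto H_\omega$, where the $\omega_\gamma\in\{0,1\}$, $\gamma\in D'$, are independent with $\PP(\omega_\gamma=0)=\beta\in(0,1)$.
\end{defn}

Let $E_0:=\inf\sigma(H_D)$. For $T\subset D'$ put $u_T:=\sum_{\gamma\in T}u_\gamma$, so that $0\le u_T\le1$. A site $\gamma\in D'$ \emph{touches} $X$ if $\La_{\delta_+}(\gamma)$ meets $X$. Constants $c,C>0$ depend only on the model and may change from line to line, and ``large'' means larger than such a constant. The letter $\psi$ denotes an element of the Sobolev space $\mathrm H^2(\RR^d)$ unless stated otherwise.

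We use two standard bounds. The first is Caccioppoli's inequality,
\begin{equation}\label{e:cacc}
\norm{\nabla\psi}_X\le C_R\big(\norm\psi_{U_R(X)}+\norm{\Delta\psi}_{U_R(X)}\big),\qquad R>0 .
\end{equation}
The second holds for bounded $V\ge V_D$, because the kernel of $e^{\Delta-V}$ is at most $C$ times the free heat kernel:
\begin{equation}\label{e:trace}
\norm{\chi_{\La_L(x)}\,\chi_{(-\infty,E_0+1]}(-\Delta+V)}_2^2\le CL^d .
\end{equation}

The next lemma is an application of the ground-state transformation, in the spirit of \cite{KS}.

\begin{lem}\label{l:hardy}
If $t_\gamma=1$ for all $\gamma\in T\subset D'$, then $H_t-E_0\ge e^{-CR}\chi_{U_R(T)}$ for all $R\ge1$, in the sense of forms.
\end{lem}

\begin{proof}
The equation $H_D\Psi=E_0\Psi$ has a positive solution on $\RR^d$ \cite[Thm.~C.8.1]{Si}. By Harnack's inequality \cite[Thm.~8.20]{GT}, $\sup\Psi\le C\inf\Psi$ on every unit cube. Hence $\sup\Psi\le e^{CR}\inf\Psi$ on $Q:=\La_{2R}(\gamma)$. For $\psi\in C_c^\infty(\RR^d)$ and $v:=\psi/\Psi$, integration by parts gives
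\[
\langle\psi,(H_t-E_0)\psi\rangle\ge\int\Psi^2\big(|\nabla v|^2+u_T|v|^2\big).
\]
Poincar\'e's inequality yields $\int_Q|v|^2\le CR^{d+2}\int_Q(|\nabla v|^2+u_\gamma|v|^2)$. Therefore
$\norm\psi_Q^2\le e^{CR}\int_Q\Psi^2(|\nabla v|^2+u_T|v|^2)$ for $\gamma\in T$. Sum over $\gamma\in T$; each point lies in at most $CR^d$ of the cubes.
\end{proof}

Let $\mathbf 1$ be the configuration with all couplings equal to one. By the lemma, $H_{\mathbf 1}\ge E_0+2g_0$ for some $g_0\in(0,1]$. Instead of imposing boundary conditions on a cube $\La$ of side length $L$, we switch on the whole potential outside it:
\[
H_{t,\La}:=H_{\mathbf 1}-\chi_\La\sum_{\gamma\in D'}(1-t_\gamma)u_\gamma\qquad\text{in }\mathrm L^2(\RR^d).
\]
This operator agrees with $H_t$ on $\La$ and depends only on the sites touching $\La$. Let $P$ be its spectral projection for $(-\infty,E_0+g_0]$. As in \cite{BLS}, the inequality $H_{t,\La}\ge E_0+2g_0-\chi_\La$ gives the first of the bounds
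\begin{equation}\label{e:count}
P\chi_\La P\ge g_0P,\qquad \operatorname{tr}P\le CL^d ,
\end{equation}
and the second follows from the first and \eqref{e:trace}.

\section{Dynamical localisation near the spectral infimum}\label{s:dl}

\begin{defn}[{\cite[Def.~3.1]{MRM}}]
The operator $H_\omega$ exhibits \emph{dynamical localisation} in an interval $I$ if there are $M,a>0$ and $\vartheta\in(0,1)$ such that, for almost every $\omega$ and some $C_\omega<\infty$,
\begin{equation}\label{e:dl}
\sup_{|f|\le1}\norm{\chi_xf(H_\omega)\chi_I(H_\omega)\chi_y}_1\le C_\omega\,e^{|x|^a}e^{-M|x-y|^\vartheta}\qquad\text{for all }x,y\in\RR^d .
\end{equation}
The supremum is taken over Borel functions.
\end{defn}

\begin{thm}\label{t:main}
For every $d\ge1$ and every $\beta\in(0,1)$ there is $E_*>E_0$ such that the Delone--Bernoulli operator exhibits dynamical localisation in $[E_0,E_*]$. One can take $\vartheta=1/200$ and replace $e^{|x|^a}$ by $(1+|x|)^{d+1}$.
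\end{thm}

\begin{rem}
This contains \cite[Thm.~3.2]{MRM}, where $\beta$ has to be small if $d=1$. The proof uses no property of $V_D$ other than boundedness. We do not pursue the further conclusions of \cite{GK2}, such as exponential decay of individual eigenfunctions.
\end{rem}

\begin{method}
We pass from a scale $\ell$ to the scale $L=\ell^{200}$. With high probability, the eigenfunctions of $H_{\omega,\La}$ with energy near $E$ decay away from the boundary of $\La$ and a few defects. We sort the free sites into layers according to their distance from this set. Switching on a sparse but well-spread subset of one layer raises the eigenvalue by more than all later layers together can lower it. A subset of this kind can be switched on with almost no change of the probability measure. So each layer has a chance of at least $1/3$ to rule out the resonance, and these chances compound.
\end{method}

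We express goodness by an a priori inequality. Put $A_L:=\exp(L^{0.96})$ and $\eps_L:=\exp(-L^{0.97})$.

\begin{defn}
The cube $\La=\La_L(x)$ is \emph{$E$-good} for $\omega$ if, for all $\psi$,
\begin{equation}\label{e:good}
\norm\psi_{\La_{L/2}(x)}\le A_L\norm{(H_\omega-E)\psi}_\La+\eps_L\norm\psi_\La .
\end{equation}
A site $\gamma\in D'$ is \emph{$(E,L)$-free} for $\omega$ if, for all $\psi$ and all $t\in[0,1]^{D'}$ that agree with $\omega$ off $\gamma$,
\begin{equation}\label{e:free}
\norm{u_\gamma\psi}\le A_L\norm{(H_t-E)\psi}_{\La_L(\gamma)}+\eps_L\norm\psi_{\La_L(\gamma)} .
\end{equation}
\end{defn}

Both properties depend only on the finitely many sites touching the cube, and the second does not depend on $\omega_\gamma$.

\begin{defn}
A scale $L$ is \emph{$I$-good} if, for all $E\in I$, $x\in\RR^d$ and $\gamma\in D'$,
\[
\PP\big(\La_L(x)\text{ is not $E$-good}\big)\le L^{-300d},\qquad
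\PP\big(\gamma\text{ is not $(E,L)$-free}\big)\le\tfrac12-\tfrac1L .
\]
\end{defn}

\begin{thm}\label{t:msa}
There are $L_0$ and $E_*\in(E_0,E_0+g_0/2]$ such that all scales $L\ge L_0$ are $[E_0,E_*]$-good.
\end{thm}

The following two lemmas drive both the induction and the passage to localisation. In both, $I\subset[E_0,E_0+g_0/2]$ is a closed interval, $\ell$ is a large $I$-good scale, and
\begin{equation}\label{e:scales}
L:=\ell^{200},\qquad\eta:=\exp(-\ell^{190}),\qquad\La:=\La_L(x_0)\ \text{ with any }x_0\in\RR^d .
\end{equation}
How large $\ell$ must be does not depend on $I$.

\begin{lem}\label{l:glue}
With probability at least $1-e^{-\ell}$, the cube $\La$ is $E$-good for every $E\in I$ with $\dist(E,\sigma(H_{\omega,\La}))\ge\eta/2$.
\end{lem}

\begin{lem}[Wegner estimate]\label{l:wegner}
For every $E\in I$ we have $\PP\big(\dist(E,\sigma(H_{\omega,\La}))\le\eta\big)\le e^{-\ell/3}$.
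\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $I=[E_0,E_*]$ from Theorem~\ref{t:msa}. For $x,y\in\ZZ^d$ let $\Gamma(x,y)$ be the left-hand side of \eqref{e:dl}, with $\chi_x,\chi_y$ replaced by $\chi_{\La_2(x)},\chi_{\La_2(y)}$. By \eqref{e:trace}, $\Gamma\le C$.

Suppose that $L:=|x-y|/2$ is large, and put $\La:=\La_L(x)$ and $\La':=\La_L(y)$. The operators $H_{\omega,\La}$ and $H_{\omega,\La'}$ are independent. By \eqref{e:count}, the first has at most $CL^d$ eigenvalues below $E_0+g_0$. Condition on it, and apply Lemma~\ref{l:wegner} to the second at the points of $I$ nearest to these eigenvalues. We find that, except with probability $CL^de^{-\ell/3}$, no $E\in I$ is within $\eta/2$ of both spectra. By Lemma~\ref{l:glue}, outside an event of probability at most $e^{-\ell/4}$,
\begin{equation}\label{e:two}
\text{for every }E\in I,\text{ at least one of $\La$ and $\La'$ is $E$-good.}
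\end{equation}

Assume \eqref{e:two}. Partition $I$ into intervals $I_m$ of length at most $e^{-L}$, choose $E_m\in I_m$ and put $P_m:=\chi_{I_m}(H_\omega)$. If $\La$ is $E_m$-good, we apply \eqref{e:good} to an orthonormal basis of the range of $P_m$ and obtain
\[
\norm{\chi_{\La_2(x)}P_m}_2\le A_L\norm{\chi_\La P_m(H_\omega-E_m)P_m}_2+\eps_L\norm{\chi_\La P_m}_2\le2\eps_L\norm{\chi_\La P_m}_2 .
\]
Otherwise the same bound holds with $y$ and $\La'$. The Cauchy--Schwarz inequality and \eqref{e:trace} give
\[
\Gamma(x,y)\le\sum_m\norm{\chi_{\La_2(x)}P_m}_2\norm{\chi_{\La_2(y)}P_m}_2
\le2\eps_L\sum_m\norm{\chi_\La P_m}_2\norm{\chi_{\La'}P_m}_2\le CL^d\eps_L .
\]
So there is $M>0$ such that each $\Gamma(x,y)$ is dominated by a random variable with expectation at most $C\exp(-2M|x-y|^{1/200})$. Consequently
\[
\sum_{x,y\in\ZZ^d}(1+|x|)^{-d-1}\exp\big(M|x-y|^{1/200}\big)\,\Gamma(x,y)<\infty\qquad\text{almost surely.}
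\]
Since every unit cube lies in some $\La_2(x)$ with $x\in\ZZ^d$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:msa}]
Take $L_0$ large and $I:=[E_0,E_0+\exp(-L_0^{200})]$. By Lemma~\ref{l:init} below, the scales in $[L_0,L_0^{200}]$ are $I$-good. It therefore suffices to show that $L>L_0^{200}$ is $I$-good whenever $\ell=L^{1/200}$ and $L/2$ are.

Fix $E\in I$. By Lemmas~\ref{l:glue} and~\ref{l:wegner}, a cube of side length $L$ fails to be $E$-good with probability at most $e^{-\ell}+e^{-\ell/3}\le L^{-300d}$.

Next, suppose that $\gamma$ is $(E,L/2)$-free and that $\La:=\La_L(\gamma)$ is $E$-good when $\omega_\gamma$ is set to $0$. This fails with probability at most $\frac12-\frac2L+\beta^{-1}L^{-300d}\le\frac12-\frac1L$. For $t$ as in \eqref{e:free} and $\xi:=(H_t-E)\psi$ we have
\begin{align*}
\norm{u_\gamma\psi}&\le A_{L/2}\norm\xi_\La+\eps_{L/2}\norm\psi_{\La_{L/2}(\gamma)}\\
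&\le A_{L/2}\norm\xi_\La+\eps_{L/2}\big(A_L\norm\xi_\La+A_L\norm{u_\gamma\psi}+\eps_L\norm\psi_\La\big).
\end{align*}
Since $\eps_{L/2}A_L\le\frac12$ and $2A_{L/2}+1\le A_L$, this implies \eqref{e:free}. Thus $\gamma$ is $(E,L)$-free.
\end{proof}

\begin{lem}[Initial length scales]\label{l:init}
Every large scale $L$ is $[E_0,E_0+e^{-L}]$-good.
\end{lem}

\begin{proof}
Let $\La:=\La_L(x)$, $T:=\{\gamma\in D'\setminus\{x\}:\omega_\gamma=1\}$ and $R:=(\log L)^{2/3}$. Consider the shells
\[
\{y:0<|y-x|-L/4-4iR<1\}\subset\La,\qquad 1\le i\le N:=\lfloor L/(20R)\rfloor .
\]
Call a shell \emph{blocked} if it is contained in $U_R(T)$. These events are independent. Each fails with probability at most $CL^{d-1}\beta^{cR^d}$, which tends to $0$ as $L\to\infty$ for every $d\ge1$. So $n\ge N/2$ shells are blocked, except with probability $e^{-N}$. Moreover, $\La\subset U_{\sqrt L}(T)$ except with probability $CL^d\beta^{c\sqrt L}$. Assume both properties, and let $t$ be any configuration with $t_\gamma=1$ on $T$.

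Number the blocked shells $\Sigma_1,\dots,\Sigma_n$ from the inside out. Let $\phi_i$ be the piecewise linear function of $|y-x|$ that falls from $1$ to $0$ across $\Sigma_i$. Given $\psi$, let $F_i$ be the quadratic form of $H_t-E_0$ evaluated at $\phi_i\psi$, and put
\[
\xi:=(H_t-E_0)\psi,\qquad m_i:=\norm\psi^2_{\Sigma_1}+\dots+\norm\psi_{\Sigma_i}^2,\qquad m_0:=0 .
\]
Lemma~\ref{l:hardy} gives
\[
F_i\ge g\norm{\phi_i\psi}^2\quad\text{and}\quad F_i\ge\kappa\,m_{i-1},\qquad\text{where } g:=e^{-C\sqrt L},\quad\kappa:=e^{-CR}.
\]
On the other hand,
\[
F_i=\operatorname{Re}\langle\phi_i^2\psi,\xi\rangle+\norm{\psi\nabla\phi_i}^2\le(F_i/g)^{1/2}\norm\xi_\La+m_i-m_{i-1}.
\]
Thus $F_i\le\Phi+2(m_i-m_{i-1})$ with $\Phi:=\norm\xi_\La^2/g$, and hence $(1+\kappa/2)m_{i-1}\le m_i+\Phi/2$. By iteration,
\[
g\norm\psi^2_{\La_{L/2}(x)}\le F_1\le\Phi+2m_1\le(n+1)\Phi+2(1+\kappa/2)^{1-n}\norm\psi_\La^2 .
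\]
As $\kappa n\ge L^{0.99}$, we obtain $\norm\psi_{\La_{L/2}(x)}\le e^{L^{0.6}}\norm\xi_\La+e^{-L^{0.98}}\norm\psi_\La$. Replacing $E_0$ by $E\in[E_0,E_0+e^{-L}]$ adds at most $e^{L^{0.6}-L}\norm\psi_\La$ to the right-hand side. This proves \eqref{e:good}, and also \eqref{e:free} when $x=\gamma\in D'$.
\end{proof}

\section{Control of resonances}\label{s:res}

Throughout this section, $\ell$ is a large $I$-good scale and we use the notation \eqref{e:scales}.

\subsection{Decay away from the defects}

For each $z\in(4\ell\ZZ)^d$ choose a point of $D'\cap\La_{R'}(z)$, and call these points \emph{candidates}. They are at least $3\ell$ apart, so at most one of them touches a given cube of side length $\ell$. Let $\mathcal F$ be the $\sigma$-algebra generated by the $\omega_\gamma$ at all other sites.

Fix $E\in I$, and let $Y$ be the set of $(E,\ell)$-free candidates in $\La$. Call $x\in\ZZ^d\cap\La$ a \emph{defect} if $\La_\ell(x)$ fails to be $E$-good, either for $\omega$ or after flipping the variable at the candidate that touches it. Choose, by some fixed rule, a maximal set $Z$ of defects with mutual distances at least $2\ell$. Both $Y$ and $Z$ are $\mathcal F$-measurable. A given point is a defect with probability at most $C\ell^{-300d}$, and these events are independent for $2\ell$-separated points. Hence
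\begin{equation}\label{e:few}
\PP(\#Z>\ell)\le\big(CL^d\ell^{-300d}\big)^{\lceil\ell\rceil}\le e^{-4\ell}.
\end{equation}
We put
\[
\varrho(x):=\dist\big(x,Z\cup(\RR^d\setminus\La)\big),\qquad\norm\psi_{>s}:=\norm\psi_{\{\varrho>s\}},
\]
and call $t\in[0,1]^{D'}$ \emph{admissible} if it agrees with $\omega$ off $Y$.

\begin{lem}\label{l:decay}
If $t$ is admissible, $|E'-E|\le e^{-2\ell}$ and $s\ge0$, then for all $\psi$
\[
\norm\psi_{>s+3\ell}\le e^\ell\norm{(H_{t,\La}-E')\psi}_{>s}+\tfrac12\norm\psi_{>s}.
\]
\end{lem}

\begin{proof}
Let $x\in\ZZ^d$ with $\varrho(x)>s+2\ell$. Then $x$ is not a defect, and $Q:=\La_{3\ell}(x)\subset\{\varrho>s\}\subset\La$. Put $\xi:=(H_t-E)\psi$. If some $\gamma\in Y$ touches $\La_\ell(x)$, we use \eqref{e:good} with $t_\gamma$ replaced by $0$, and then \eqref{e:free}:
\[
\norm\psi_{\La_1(x)}\le A_\ell\big(\norm\xi_Q+\norm{u_\gamma\psi}\big)+\eps_\ell\norm\psi_Q\le(A_\ell+1)\big(A_\ell\norm\xi_Q+\eps_\ell\norm\psi_Q\big).
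\]
Otherwise the final bound follows from \eqref{e:good} alone. Each point lies in at most $(4\ell)^d$ of the cubes $Q$. Summing squares over $x$ therefore gives $\norm\psi_{>s+3\ell}\le e^\ell\norm\xi_{>s}+\frac14\norm\psi_{>s}$. Passing from $E$ to $E'$ costs at most $e^{-\ell}\norm\psi_{>s}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:glue}]
Choose an $e^{-2\ell}$-dense set of at most $e^{3\ell}$ energies in $I$. By \eqref{e:few}, with probability at least $1-e^{-\ell}$ we have $\#Z\le\ell$ for all of them. Given $E\in I$, take the set $Z$ belonging to the nearest of these energies.

Some $R\in[0.3L,0.4L]$ has distance at least $L/(30\ell)$ from all the numbers $|z-x_0|$, $z\in Z$. On the shell $\Sigma:=\{x:R-2<|x-x_0|<R+2\}$ we then have $\varrho>3n\ell$, where $n:=\lceil\ell^{197}\rceil$. With $\xi:=(H_\omega-E)\psi$, applying Lemma~\ref{l:decay} $n$ times gives
\[
\norm\psi_\Sigma\le2e^\ell\norm\xi_\La+2^{-n}\norm\psi_\La .
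\]
Let $\phi$ be a smooth cut-off which equals $1$ on $\La_{2R-2}(x_0)$, vanishes outside $\La_{2R+2}(x_0)$, and has first and second derivatives bounded by $C$. If $\dist(E,\sigma(H_{\omega,\La}))\ge\eta/2$, then by \eqref{e:cacc}
\[
\tfrac\eta2\norm{\phi\psi}\le\norm{(H_{\omega,\La}-E)\phi\psi}\le C\norm\xi_\La+C\norm\psi_\Sigma\le Ce^\ell\norm\xi_\La+C2^{-n}\norm\psi_\La .
\]
This implies \eqref{e:good}, because $A_L=\exp(\ell^{192})$ and $\eps_L=\exp(-\ell^{194})$.
\end{proof}

\subsection{One layer outweighs all later ones}

Put $w:=\ell^{102}$ and $h:=\ell^{139}$. For integers $1\le j\le\ell$, define the $j$th layer of free sites and the set of later sites by
\[
Y_j:=\{\gamma\in Y:jh<\varrho(\gamma)\le(j+1)h\},\qquad O_j:=\{\gamma\in Y:\varrho(\gamma)>(j+1)h\}.
\]
We call $T\subset Y_j$ \emph{dense} if $U_w(T)$ contains the set $\{jh+w\le\varrho\le(j+1)h-w\}$.

\begin{lem}\label{l:layer}
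Suppose that $\#Z\le\ell$, that $T\subset Y_j$ is dense and that $t$ is admissible. Then every normalised eigenfunction $\psi$ of $H_{t,\La}$ with eigenvalue in $[E-2\eta,E+2\eta]$ satisfies
\[
\langle\psi,(u_T-u_{O_j})\psi\rangle\ge4\eta .
\]
\end{lem}

\begin{proof}
Put $a:=\norm{u_T^{1/2}\psi}$ and $b(s):=\norm\psi_{>s}$. We show that $a^2\ge6\eta$ and $\langle\psi,u_{O_j}\psi\rangle\le a^2/4$. Lemma~\ref{l:decay}, with $E'$ the eigenvalue, gives
\begin{equation}\label{e:half}
b(s+3\ell)\le\tfrac12b(s),\qquad s\ge0 .
\end{equation}

\emph{Lower bound on $a$.} Let $X:=\La\cap\{\varrho\le h\}$. By \eqref{e:count} and \eqref{e:half}, $\norm\psi_X^2\ge g_0/2$. We claim that $X\subset U_R(T)$ for $R:=\ell^{142}$.

Given $x\in X$, choose $v\in\{\pm1\}^d$ pointing from $x$ towards $x_0$ in each coordinate. For $0\le\theta\le R/2$, the point $x+\theta v$ has distance at least $\theta$ from $\RR^d\setminus\La$. So the set of these $\theta$ with $\varrho(x+\theta v)\le2\ell h$ has measure at most $2\ell h+4\ell h\,\#Z\le6\ell^{141}<R/2$. By continuity, $\varrho$ takes the value $(j+\frac12)h$ on the segment. The point where it does lies within $w$ of $T$, which proves the claim.

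Now Lemma~\ref{l:ucp} with $\tau=CR^{4/3}$ gives $(g_0/2)^{1/2}\le R^{C\tau}a+e^{-\tau}$. Since $142\cdot\frac43<190$, it follows that $a^2\ge6\eta$.

\emph{Comparison with the later sites.} Let $(j+\frac14)h\le s\le(j+\frac12)h$ and $\Sigma:=\{s<\varrho\le s+3\ell\}$. By \eqref{e:half}, $b(s)\le2\norm\psi_\Sigma$. As $T$ is dense, $\Sigma\subset U_w(T')$ for $T':=T\cap U_w(\Sigma)$. Moreover, $U_{Cw}(T')\subset\{\varrho>s-\ell w\}$. Lemma~\ref{l:ucp} for $T'$ and the radius $w$ therefore gives
\begin{equation}\label{e:three}
b(s)\le2w^{C\tau}a+2e^{-\tau}b(s-\ell w)\qquad\text{for all }\tau\ge C\ell^{136}.
\end{equation}
Put $G(s):=\log(b(s)/a)$, and suppose that $G(s)\ge\ell^{137}$. Then we may take $\tau=G(s)/\sqrt\ell$ in \eqref{e:three}, and the first term on the right is at most $b(s)/2$. Thus
\[
G(s-\ell w)\ge G(s)+\tau-\log4\ge(1+1/\ell)\,G(s).
\]
If $G((j+\frac12)h)\ge\ell^{137}$, we can repeat this step $\lceil\ell^2\rceil$ times, because $2\ell^3w<h/4$. We would reach a value $G\ge2^\ell$, which is impossible since $G\le\log(1/a)\le\ell^{190}$.

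Hence $b((j+\frac12)h)\le\exp(\ell^{137})\,a$. As $h/\ell=\ell^{138}$, \eqref{e:half} yields $b((j+\frac34)h)\le a/2$. This finishes the proof, since $u_{O_j}\le\chi_{\{\varrho>(j+3/4)h\}}$.
\end{proof}

\subsection{The Wegner estimate}

\begin{proof}[Proof of Lemma~\ref{l:wegner}]
\emph{Step 1: conditioning.} The candidates are $(E,\ell)$-free independently, each with probability at least $1/2$. By Hoeffding's inequality and \eqref{e:few}, there is an event in $\mathcal F$ of probability at least $1-e^{-\ell}$ on which $\#Z\le\ell$ and
\begin{equation}\label{e:many}
\text{every cube }\La_w(x)\subset\La\text{ with }x\in\ZZ^d\text{ contains at least }c\ell^{101d}\text{ points of }Y .
\end{equation}
We condition on $\mathcal F$, within this event, and then on the variables at the candidates outside $Y$. The $\omega_\gamma$ with $\gamma\in Y$ remain independent, with their original law. We identify admissible configurations with points of $[0,1]^Y$.

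Fix $k$, and let $\lambda(t)$ be the $k$th min-max value of $H_{t,\La}$. It is continuous and non-decreasing in $t$. Let $t^{j,i}$ arise from $t$ by setting all coordinates in $O_j$ equal to $i$, and define
\[
\mathcal E_j:=\big\{t\in\{0,1\}^Y:\ \lambda(t^{j,0})\le E+\eta\ \text{ and }\ \lambda(t^{j,1})\ge E-\eta\big\}.
\]
The event $\mathcal E_j$ depends only on the coordinates with $\varrho\le(j+1)h$. By monotonicity, $|\lambda(\omega)-E|\le\eta$ implies that $\omega\in\mathcal E_j$ for all $j$.

\emph{Step 2: if $\tilde t$ arises from $t$ by switching a dense set $T\subset Y_j$ from $0$ to $1$, then $t$ and $\tilde t$ do not both lie in $\mathcal E_j$.} Suppose that $t\in\mathcal E_j$. The segment from $t^{j,1}$ to $\tilde t^{j,0}$ consists of admissible configurations, and the corresponding operators are
\[
H_{t^{j,1},\La}+\theta(u_T-u_{O_j}),\qquad0\le\theta\le1 .
\]
Whenever $|\lambda-E|\le2\eta$, the number $\lambda$ is an isolated eigenvalue of finite multiplicity, by \eqref{e:count}. By first-order perturbation theory \cite[Sect.~VII.3]{K}, its right derivative in $\theta$ then equals $\langle\psi,(u_T-u_{O_j})\psi\rangle$ for some normalised eigenfunction $\psi$. By Lemma~\ref{l:layer} this is at least $4\eta$. Since $\lambda\ge E-\eta$ at $\theta=0$, the graph of $\lambda$ cannot pass below the line $E-\eta+3\eta\theta$. So $\lambda(\tilde t^{j,0})\ge E+2\eta$, and $\tilde t\notin\mathcal E_j$.

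\emph{Step 3: sprinkling.} Fix the coordinates with $\varrho\le jh$. Let $\pi(p)$ be the probability of $\mathcal E_j$ when the coordinates in $Y_j$ are independent and equal $1$ with probability $p$. Differentiation and the Cauchy--Schwarz inequality give
\[
|\pi'(p)|=\frac1{p(1-p)}\Big|\mathbb E_p\Big[\chi_{\mathcal E_j}\sum_{\gamma\in Y_j}(t_\gamma-p)\Big]\Big|\le\Big(\frac{\#Y_j}{p(1-p)}\Big)^{1/2}.
\]
Take $p:=1-\beta$ and $\alpha:=\ell^{-100d}$. As $\#Y_j\le C\ell^{199d}$, we get $\pi(p+\alpha)\ge\pi(p)-C\ell^{-d/2}$.

Couple configurations $t\le\tilde t$ with parameters $p$ and $p+\alpha$, independently at each site of $Y_j$. Then each site belongs to $T:=\{\gamma\in Y_j:t_\gamma<\tilde t_\gamma\}$ independently with probability $\alpha$. The set $T$ is dense if it meets every cube $\La_w(x)$, $x\in\ZZ^d$, contained in $\{jh<\varrho\le(j+1)h\}$. By \eqref{e:many}, this fails with probability at most $CL^de^{-c\ell}$. Step~2 now gives
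\[
\pi(p)+\pi(p+\alpha)\le1+CL^de^{-c\ell},\qquad\text{and therefore}\qquad\pi(p)\le2/3 .
\]

\emph{Step 4: conclusion.} The coordinates fixed in Step~3 determine $\mathcal E_1,\dots,\mathcal E_{j-1}$. Hence $|\lambda(\omega)-E|\le\eta$ has conditional probability at most $(2/3)^{\lfloor\ell\rfloor}$. By \eqref{e:count}, only the indices $k\le CL^d$ matter. The probability in the lemma is thus at most $e^{-\ell}+CL^d(2/3)^{\lfloor\ell\rfloor}\le e^{-\ell/3}$.
\end{proof}

\begin{rem}
The exponents have not been optimised. Sprinkling requires $w\gg L^{1/2}$. The two uses of unique continuation require $h\gg w^{4/3}$ and $\log(1/\eta)\gg h^{4/3}$. Lemma~\ref{l:glue} requires $\log(1/\eta)\ll L$. These conditions are compatible because $\frac12(\frac43)^2<1$.
\end{rem}

\appendix

\section{Quantitative unique continuation}\label{a:ucp}

The following lemma is a version of the estimate of Bourgain and Kenig \cite[Lemma~3.10]{BK}. We prove it by the classical method of Carleman estimates with a convex weight in logarithmic polar coordinates, cf.\ \cite{H}. Put $K:=\norm{V_D}_\infty+|E_0|+2$, so that the lemma applies to the eigenfunctions in Lemma~\ref{l:layer}.

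\begin{lem}\label{l:ucp}
There is a constant $C$ with the following property. If $|\Delta\psi|\le K|\psi|$ almost everywhere, $T\subset D'$, $R\ge2$ and $\tau\ge CR^{4/3}$, then
\[
\norm\psi_{U_R(T)}\le R^{C\tau}\norm{u_T^{1/2}\psi}+e^{-\tau}\norm\psi_{U_{CR}(T)} .
\]
\end{lem}

\begin{proof}
Let $r$ be the Euclidean norm of $x$, and let $B_s$ be the Euclidean ball of radius $s$ about $0$. Put $S:=20\sqrt d\,R$ and $W(r):=r^{-\tau+(1-d)/2}e^{\tau r/(2S)}$, which decreases on $(0,S]$. We first show that
\begin{equation}\label{e:carl}
\tau^3\norm{Wv}^2\le32S^4\norm{W\Delta v}^2
\end{equation}
for $\tau\ge4$ and all $v\in\mathrm H^2(\RR^d)$ with compact support in $B_S\setminus\{0\}$.

Write $r=e^s$. On spherical harmonics of degree $k$ we have $r^2\Delta=(\partial_s+k+d-2)(\partial_s-k)$. For $d=1$, the degrees $k=0,1$ are the even and the odd part. The function $\varphi(s):=-\tau s+\tau e^s/(2S)$ satisfies $\varphi'\le-\tau/2$ and $\varphi''=\tau r/(2S)$ for $r\le S$. For real $\mu$ and compactly supported $f$, integration by parts gives
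\[
\int\big|e^\varphi(\partial_s+\mu)e^{-\varphi}f\big|^2ds=\int\Big(|f'|^2+\big((\mu-\varphi')^2+\varphi''\big)|f|^2\Big)ds .
\]
For the outer factor $\mu\ge-1$, so $(\mu-\varphi')^2\ge\tau^2/16$. For the inner factor we keep only $\varphi''$. Summing over the harmonics, and using that $ds$ times the surface measure is $r^{-d}dx$, we get
\[
\int e^{2\varphi}r^{4-d}|\Delta v|^2\,dx\ge\frac{\tau^3}{32S}\int e^{2\varphi}r^{1-d}|v|^2\,dx .
\]
This implies \eqref{e:carl}, since $W^2=e^{2\varphi}r^{1-d}$ and $r^3\le S^3$.

Let $\delta:=\min\{\delta_-,1\}/2$. Let $\phi$ be a smooth radial cut-off which equals $1$ for $\delta/2\le r\le S/2$, vanishes for $r\le\delta/4$ and for $r\ge S/2+1$, and has first and second derivatives bounded by $C$. If $\tau^3\ge128K^2S^4$, then \eqref{e:carl} gives
\[
2K\norm{W\phi\psi}\le\norm{W\Delta(\phi\psi)}\le K\norm{W\phi\psi}+\norm{W[\Delta,\phi]\psi}.
\]
Together with \eqref{e:cacc}, this yields
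\[
W(S/20)\norm\psi_{B_{S/20}\setminus B_\delta}\le CW(\delta/4)\norm\psi_{B_\delta}+CW(S/2)\norm\psi_{B_S}.
\]
We have $W(S/2)/W(S/20)\le10^{-\tau}e^{\tau/4}\le e^{-2\tau}$ and $\La_{2R}(0)\subset B_{S/20}$. Since $u\ge u_-$ on $B_\delta$, it follows that
\[
\norm\psi_{\La_{2R}(0)}\le R^{C\tau}\norm{u^{1/2}\psi}+Ce^{-2\tau}\norm\psi_{B_S}.
\]
Apply this about each $\gamma\in T$ and sum the squares. Each point lies in at most $CR^d$ of the balls $\gamma+B_S$, and $CR^{d/2}e^{-2\tau}\le e^{-\tau}$.
\end{proof}

\end{document}
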